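\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\ind}{\mathbf 1}
\newcommand{\M}{\mathsf M}
\newcommand{\W}{\mathbb W}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The critical exponent for mean bounded operators]{The critical exponent in the Dunford--Schwartz theorem for mean bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a positive operator whose ergodic averages are bounded by $K_1$ on $L^1$ and by $K_\infty$ on $L^\infty$. These are the one-sided Muckenhoupt $A_1$ conditions for $T$ and its adjoint. We show that the maximal and pointwise ergodic theorems hold in $L^p$, $1<p<\infty$, for all such operators if and only if
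\[
K_1\Big(1-\frac1{K_\infty}\Big)^{p-1}<1.
\]
In particular the Dunford--Schwartz theorem survives without contractivity for all large $p$, and the tauberian constants of the maximal operator are always finite. The proof also yields the Fefferman--Stein inequality for every Markov operator and every weight, with a constant depending only on $p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the one-sided maximal operator generated by a positive operator $T$ on a $\sigma$-finite measure space $(X,\mu)$, that is,
\[
\M f\coloneqq\sup_{n\geq1}A_n|f|,\qquad A_n\coloneqq\frac1n\sum_{j=0}^{n-1}T^j .
\]
We write $\M^*$ for the maximal operator of the adjoint $T^*$. For the shift on $\mathbb Z$ these are the forward and backward Hardy--Littlewood operators $\M^+$ and $\M^-$, whose weighted theory is well understood. On the line, Sawyer \cite{Saw} proved that $\M^+$ is bounded on $L^p(w)$ exactly when $w\in A_p^+$, and these are the weights $uv^{1-p}$ with $\M^-u\lesssim u$ and $\M^+v\lesssim v$. Hagelstein, Parissis and Saari \cite{HPS} showed that one tauberian inequality for $\M^+$ gives boundedness on $L^p(w)$ for all large $p$, and they estimated how large $p$ has to be.

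The two $A_1$ conditions make sense for any $T$. After a change of density we may take $u=v=1$, and they become $\M^*1\leq K_1$ and $\M1\leq K_\infty$, or equivalently
\begin{equation}\label{e.class}
\sup_n\|A_n\|_{L^1\to L^1}\leq K_1,\qquad \sup_n\|A_n\|_{L^\infty\to L^\infty}\leq K_\infty .
\end{equation}
Let $\D(K_1,K_\infty)$ be the class of positive operators, on arbitrary $\sigma$-finite spaces, that satisfy \eqref{e.class}. The maximal and pointwise ergodic theorems for $\D(1,1)$ are due to Dunford and Schwartz \cite{DS}. For general constants the averages are still uniformly bounded on every $L^p$, and the question is what remains of these two theorems. Our main result gives the answer for every $p>1$.

\begin{theorem}\label{t.main}
Let $1<p<\infty$ and $K_1,K_\infty\geq1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $K_1(1-1/K_\infty)^{p-1}<1$.
\item[(ii)] There is a constant $C=C(p,K_1,K_\infty)$ such that $\|\M f\|_p\leq C\|f\|_p$ for all $T\in\D(K_1,K_\infty)$ and $f\in L^p$.
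\item[(iii)] For all $T\in\D(K_1,K_\infty)$ and $f\in L^p$, the averages $A_nf$ converge almost everywhere to a finite limit.
\end{enumerate}
\end{theorem}

Condition (i) says that $p>p_0$, where
\[
p_0\coloneqq1+\frac{\log K_1}{\log\frac{K_\infty}{K_\infty-1}},
\]
and $p_0\coloneqq1$ if $K_\infty=1$. This exponent is always finite, and it equals $1$ exactly when $T$ is a contraction on one of the two endpoint spaces. The threshold does not move if \eqref{e.class} is imposed on the powers $T^n$ and $\mu$ is finite; see Proposition~\ref{p.sharp}.

Earlier maximal theorems in this area use either contractivity or a pointwise structure of $T$. Akcoglu \cite{Ak} treated positive contractions of $L^p$, and the case $K_1=1$ above follows from Hopf's maximal lemma; see \cite{Kr}. Kan \cite{Kan} treated power bounded $T$ such that $T$ and $T^*$ separate supports. Mart\'in-Reyes and de la Torre \cite{MT} used $A_p^+$ weights to treat mean bounded positive operators with a positive inverse. For nonsingular point maps see \cite{RN}. In the class \eqref{e.class} itself, almost everywhere convergence was known for bounded functions on finite measure spaces, and it was known to fail in $L^1$; see Derriennic and Lin \cite{DL} and Sato \cite{Sato}. The paper \cite{Br} asserts the maximal theorem for every positive mean bounded operator on $L^p$. That assertion is incompatible with Proposition~\ref{p.sharp} and is not used here. Apart from it, we know of no earlier maximal inequality for $\D(K_1,K_\infty)$ with $K_1>1$, for any finite $p$. The substance of Theorem~\ref{t.main} is thus the implication from (i) to (ii).

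Undoing the change of density gives the weighted form of the theorem.

\begin{corollary}\label{c.weights}
Let $T$ be a positive operator and let $0<u,v<\infty$ satisfy $\M^*u\leq K_1u$ and $\M v\leq K_\infty v$. Then $\M$ is bounded on $L^p(uv^{1-p})$ for all $p>p_0$.
\end{corollary}

The exponent $p_0$ also governs the tauberian constants, which we define as in \cite{HPS} by
\[
\mathsf C_T(\alpha)\coloneqq\sup_{0<\mu(E)<\infty}\frac{\mu(\{\M\ind_E>\alpha\})}{\mu(E)}.
\]

\begin{corollary}\label{c.taub}
Let $K_1,K_\infty>1$. The supremum of $\mathsf C_T(\alpha)$ over $T\in\D(K_1,K_\infty)$ is finite for every $\alpha>0$, and equals $\alpha^{-p_0+o(1)}$ as $\alpha\to0^+$.
\end{corollary}

The first step of the proof has a consequence of independent interest. It extends the inequality of Fefferman and Stein \cite{FS}, whose one-sided version is the case of the shift, to all Markov operators. No invariant measure, symmetry or kernel estimate is assumed.

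\begin{theorem}\label{t.FS}
Let $T$ be a positive operator with $T1\leq1$ and let $1<p<\infty$. Then for all $f$ and all $w\geq0$,
\[
\int(\M f)^p\,w\,d\mu\leq C_p\int|f|^p\,\M^*w\,d\mu ,
\]
where $C_p$ depends only on $p$.
\end{theorem}

We end the introduction with some comments on motivation and method. A stated aim of \cite{HPS} was to find one-sided arguments that work beyond the real line. Since then the parabolic $A_\infty$ problem has been solved in \cite{KYY}. On the other hand, the two-weight Muckenhoupt condition fails to characterize the weak type for one-sided cubes in dimension three and higher \cite{Wang}. The results above show what holds with no geometry at all, provided that the averages come from a single evolution. A parabolic example is given in Section~\ref{s.semi}.

The proof has two parts. In the first we apply a rising sun lemma along the paths of $T$. This controls the part of $A_nf$ coming from points at which $A_n1$ is not small. In the second we move the rest of $f$ to such points by a scheme reminiscent of the filling scheme of Chacon and Ornstein \cite{CO}. Each move costs a factor $K_1$ in $L^1$ and gains a factor close to $1-1/K_\infty$ in $L^\infty$, which is the origin of (i).

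\section{Notation}

By a \emph{positive operator} we mean an additive, positively homogeneous map on the nonnegative measurable functions, modulo null sets, that commutes with increasing limits. A positive linear operator on $L^p$, $p<\infty$, extends uniquely to such a map. The adjoint is defined by $\int g\,Tf\,d\mu=\int f\,T^*g\,d\mu$. An inequality $S\leq S'$ between operators means $Sf\leq S'f$ for all $f\geq0$. The symbol $\lesssim$ hides a constant whose dependence is indicated where it is used. Such constants never depend on the number $N$ of scales.

\section{Preliminaries}

For $t>0$ we put $r_t\coloneqq t/(1+t)$ and introduce the Abel means
\[
R_t\coloneqq\frac1{1+t}\sum_{j\geq0}r_t^jT^j=(1-r_t)^2\sum_{n\geq1}nr_t^{n-1}A_n,\qquad h_t\coloneqq R_t1 .
\]
They are convex combinations of the $A_n$. With $K\coloneqq K_\infty$, condition \eqref{e.class} therefore gives
\begin{equation}\label{e.abel}
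h_t\leq K,\qquad \|R_t\|_{L^1\to L^1}\leq K_1\qquad(t>0).
\end{equation}
The proof of the maximal inequality uses only \eqref{e.abel}, and the second bound is not needed before Lemma~\ref{l.core}.

We may assume that $X$ is a standard Borel space and that $Tf(x)=\int f(y)\,T(x,dy)$ for a kernel $T(x,dy)$. Indeed, a given $f$ is measurable for a countably generated $\sigma$-algebra on which $\mu$ is $\sigma$-finite and which is preserved by $T$. The generators identify this $\sigma$-algebra, modulo null sets, with the Borel sets of $\{0,1\}^{\mathbb N}$. Off one null set of points $x$, the map $E\mapsto T\ind_E(x)$ is finite and additive on the countably many clopen sets. It thus extends to a measure, and these measures represent $T$ by the monotone class theorem. Replacing $T(x,\cdot)$ by $0$ on a null set, we may also assume that $h_t\leq K$ everywhere for all $t$. In the setting of Theorem~\ref{t.FS} we may likewise assume that $T1\leq1$ everywhere.

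On bounded functions $R_t=(I+t(I-T))^{-1}$. For $s\leq t$ we thus have the resolvent identity
\begin{equation}\label{e.res}
R_t=R_s\Big(\frac stI+\Big(1-\frac st\Big)R_t\Big).
\end{equation}
This identity and a comparison of coefficients give, for $s\leq t$,
\begin{equation}\label{e.basic}
\begin{gathered}
h_t\leq Kh_s,\qquad R_s\leq\frac tsR_t,\qquad r_tTR_t\leq R_t,\qquad A_n\leq2eR_n,\\
R_sR_t\leq2R_t\quad\text{if }t\geq2s.
\end{gathered}
\end{equation}

A \emph{path} is a finite sequence $y=(y_0,\dots,y_n)$ in $X$. Let $\W^t_x$ be the measure on paths whose restriction to $X^{n+1}$ is
\[
(1-r_t)r_t^n\,\delta_x(dy_0)T(y_0,dy_1)\cdots T(y_{n-1},dy_n).
\]
Its total mass is $h_t(x)$. We write $\W^tF(x)\coloneqq\int F\,d\W^t_x$. For nonnegative $u$ and $F$ the definition gives
\begin{equation}\label{e.markov}
\int\ind_{\{n\geq j\}}u(y_j)F(y_j,\dots,y_n)\,d\W_x^t=r_t^jT^j(u\,\W^tF)(x).
\end{equation}
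If $s$ is a positive integer and $F\geq0$ depends only on the stopped path $(y_0,\dots,y_{\min(n,s)})$, then
\begin{equation}\label{e.compare}
\W^{2s}F\leq eK\,\W^sF .
\end{equation}
To see this, note that relative to the product of the kernels a stopped path has weight $(1-r_t)r_t^n$ if $n<s$, and weight $r_t^sh_t(y_s)$ otherwise. Now use $r_s^{-s}\leq e$ and $h_{2s}\leq Kh_s$.

Finally we need a form of the rising sun lemma that is stable under perturbations. As in \cite{Reyes} and \cite{HPS}, we subdivide according to mass and not length. For a finitely supported nonnegative sequence $a=(a_j)_{j\geq0}$ let $s_i\coloneqq a_0+\dots+a_{i-1}$ and $a^{j}\coloneqq(a_j,a_{j+1},\dots)$. For $m>0$ and $l\geq-1$ set
\[
\Phi_a(m)\coloneqq\max_{i\geq0}\big(\min(s_i,m)-i\big),\qquad
\omega_l(a)\coloneqq\frac{\Phi_a(2^{l+2})-\Phi_a(2^{l+1})}{2^{l+2}} .
\]
Then $0\leq\omega_l\leq\frac12$, and $\omega_l(a)$ depends only on the $a_j$ with $j<2^{l+2}$.

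\begin{lemma}\label{l.sun}
Let $l\geq0$.
\begin{enumerate}
\item[(i)] If $s_{2^l}\geq2^{l+2}$ then $\omega_l(a)\geq\frac14$.
\item[(ii)] If $0\leq b\leq a$ then
\[
2^l\omega_l(a)\leq\sum_{j\geq0}\big(a_j\omega_l(a^j)+b_j\omega_{l-1}(b^j)+a_j-b_j\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m\coloneqq2^{l+2}$. In (i) we have $\Phi_a(m)\geq3m/4$ and $\Phi_a(m/2)\leq m/2$.

For (ii) we may assume that $\omega_l(a)>0$. An index $i$ realizing $\Phi_a(m)$ then satisfies $s_i>m/2$. Let $J\coloneqq\{j:s_j\leq m/4\}$. Then $\sum_{j\in J}a_j>2^l$, and $j<i$ for every $j\in J$. For such $j$,
\[
\Phi_a(m)\leq s_j-j+\Phi_{a^j}(m),\qquad \Phi_a(m/2)\geq s_j-j+\Phi_{a^j}(m/4).
\]
Subtracting gives $\omega_l(a)\leq\omega_l(a^j)+\omega_{l-1}(a^j)$.

Let $\Delta\coloneqq\sum_j(a_j-b_j)$. Since $0\leq\Phi_{a^j}-\Phi_{b^j}\leq\Delta$, we obtain
\[
\omega_l(a)\leq\omega_l(a^j)+\omega_{l-1}(b^j)+2^{-l-1}\Delta,\qquad j\in J.
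\]
Choose $0\leq c_j\leq a_j$ with $\sum_{j\in J}c_j=2^l$, multiply by $c_j$ and sum. The claim follows because $c_j\omega_{l-1}(b^j)\leq b_j\omega_{l-1}(b^j)+\frac12(a_j-b_j)$.
\end{proof}

\section{The Fefferman--Stein inequality}

The results of this section come from the following pointwise domination.

\begin{proposition}\label{p.dom}
Let $T$ be a kernel with $h_t\leq K$ for all $t$, let $1<q<\infty$, and let $0\leq\psi_0\leq\dots\leq\psi_N$ be bounded functions. There exist $g_0,\dots,g_N\geq0$ such that, for $0\leq k\leq N$,
\[
\sum_{l\leq k}g_l\leq\psi_k^q\qquad\text{and}\qquad
\big(A_{2^k}(\psi_kh_{2^k})\big)^q\leq C_{q,K}\sum_{l=k}^NR_{2^{l+2}}g_l .
\]
If $T1\leq1$, the same holds with $K=1$ and without the factor $h_{2^k}$.
\end{proposition}

We begin with a distributional version. For a function $f$ and a path $y$ let $f(y)\coloneqq(f(y_0),\dots,f(y_n),0,0,\dots)$. Let $\langle f\rangle_k(y)$ be the average of the first $2^k$ terms of this sequence.

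\begin{lemma}\label{l.weak}
Let $T$ and $\psi_k$ be as above. There exist $g_0,\dots,g_N\geq0$ such that, for all $k$ and $x$,
\[
\sum_{l\leq k}g_l\leq\psi_k\qquad\text{and}\qquad
\W_x^{2^{k+2}}\big(\{\langle\psi_k\rangle_k\geq8\}\big)\lesssim_K\sum_{l=k}^NR_{2^{l+2}}g_l(x).
\]
\end{lemma}

\begin{proof}
For $l=N,N-1,\dots,0$ define successively
\[
f_l\coloneqq\psi_l\prod_{l<i\leq N}\Big(1-\frac{\gamma_i}K\Big),\qquad
\gamma_l(x)\coloneqq\int\omega_l(f_l(y))\,d\W_x^{2^{l+2}}(y),
\]
and let $f_{-1}=f_{-2}=\gamma_{-1}=0$. Since $0\leq\gamma_l\leq K/2$ and $\psi_{l-1}\leq\psi_l$, we have
\[
0\leq f_l\gamma_l\leq K(f_l-f_{l-1}).
\]
Set $g_l\coloneqq\frac12(f_l-f_{l-2})$. Then $g_l\geq0$ and $\sum_{l\leq k}g_l\leq f_k\leq\psi_k$.

Apply Lemma~\ref{l.sun}(ii) with $a=f_l(y)$ and $b=f_{l-1}(y)$, and integrate. By \eqref{e.markov} and \eqref{e.compare},
\[
2^l\gamma_l\leq(1+2^{l+2})R_{2^{l+2}}\big(f_l\gamma_l+eKf_{l-1}\gamma_{l-1}+K(f_l-f_{l-1})\big).
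\]
Hence $\gamma_l\lesssim_KR_{2^{l+2}}g_l$.

Now fix $k$ and put
\[
t\coloneqq2^{k+2},\qquad V\coloneqq\sum_{l\geq k}R_{2^{l+2}}g_l,\qquad Z\coloneqq\Big\{\sum_{l>k}\gamma_l>\frac12\Big\}.
\]
We have just seen that $\gamma_k+\ind_Z\lesssim_KV$. Off $Z$ we have $f_k\geq\psi_k/2$. By Lemma~\ref{l.sun}(i), a path with $\langle\psi_k\rangle_k\geq8$ that avoids $Z$ satisfies $\omega_k(f_k(y))\geq\frac14$. These paths have total mass at most $4\gamma_k(x)\lesssim_KV(x)$.

Decomposing according to the first visit, the paths that meet $Z$ have mass
\[
\sum_{j\geq0}(\ind_{Z^c}\,r_tT)^j(\ind_Zh_t)(x)\lesssim_K\sum_{j\geq0}(\ind_{Z^c}\,r_tT)^j(\ind_ZV)(x)\leq V(x).
\]
For the last step we iterate $V\geq\ind_ZV+\ind_{Z^c}\,r_tTV$, which holds by \eqref{e.basic}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.dom}]
For $\lambda\in2^{\mathbb Z}$ apply Lemma~\ref{l.weak} to the increasing family $\psi_k^\lambda\coloneqq8\lambda^{-1}\psi_k\ind_{\{\psi_k>\lambda\}}$, obtaining functions $g_l^\lambda$. Put $g_l\coloneqq\sum_\lambda\lambda^qg_l^\lambda$. Then
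\[
\sum_{l\leq k}g_l\leq8\psi_k\sum_{\lambda<\psi_k}\lambda^{q-1}\lesssim_q\psi_k^q .
\]
Since $\langle\psi_k\rangle_k>2\lambda$ implies $\langle\psi_k^\lambda\rangle_k\geq8$, we also get
\[
\W^{2^{k+2}}\big(\langle\psi_k\rangle_k^q\big)\lesssim_{q,K}\sum_{l\geq k}R_{2^{l+2}}g_l .
\]
By \eqref{e.markov} and \eqref{e.basic} we have $A_{2^k}(\psi_kh_{2^k})\leq4e\,\W^{2^{k+2}}\langle\psi_k\rangle_k$. H\"older's inequality and a renormalization of the $g_l$ prove the first assertion.

If $T1\leq1$, adjoin an absorbing point that receives the missing mass $1-T1(x)$, and extend the $\psi_k$ by zero. The new kernel has $h_t\equiv1$ and the $g_l$ vanish at the new point. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.FS}]
By monotone convergence we may take $f\geq0$ bounded. Apply Proposition~\ref{p.dom} with $q=p$ and all $\psi_k=f$, and integrate against $w$. Since $\M f\leq2\sup_kA_{2^k}f$, letting $N\to\infty$ gives
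\begin{equation}\label{e.FSabel}
\int(\M f)^pw\,d\mu\lesssim_p\int f^p\sup_{l\geq0}R^*_{2^{l+2}}w\,d\mu .
\end{equation}
It remains to note that $R_t^*w\leq\M^*w$.
\end{proof}

We need two more consequences of Proposition~\ref{p.dom}. Let $\delta\leq\frac12$ be a power of $2$ and write
\[
Q_k\coloneqq R_{\delta^{-k}},\qquad H_k\coloneqq Q_k1\qquad(k\geq0).
\]

\begin{lemma}\label{l.core}
Assume \eqref{e.abel} and let $\mathcal Cu\coloneqq\sup_{k\geq1}Q_k(H_{k-1}|u|)$. For every $1<q<\infty$ we have $\|\mathcal Cu\|_q\lesssim\|u\|_q$, with a constant depending only on $q,K,K_1,\delta$.
\end{lemma}

\begin{proof}
Let $u\geq0$ be bounded and take the $g_l$ of Proposition~\ref{p.dom} with all $\psi_l=u$. Let $n\coloneqq\delta^{1-k}\leq2^N$. Comparing coefficients shows that $Q_k\leq(I+Q_k)A_n$. By H\"older's inequality and \eqref{e.basic},
\[
\big(Q_k(H_{k-1}u)\big)^q\lesssim(I+Q_k)\sum_{2^l\geq n}R_{2^{l+2}}g_l\leq\frac3\delta\sum_{l}R_{2^{l+2}/\delta}\,g_l .
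\]
The last sum does not depend on $k$, and its integral is at most $K_1\|u\|_q^q$. Let $N\to\infty$.
\end{proof}

The second consequence is obtained by reversing time.

\begin{lemma}\label{l.reverse}
Fix $k\geq1$ and $x\in X$, and let $\nu$ be the finite measure given by $\int u\,d\nu=Q_ku(x)$. For all $\eps>0$ and all bounded $u_j\geq0$,
\[
\Big\|\sum_{1\leq j<k}\ind_{\{H_j\leq\eps\}}Q_ju_j\Big\|_{L^2(\nu)}\leq C\sqrt{K\eps}\,\Big\|\sum_{1\leq j<k}u_j\Big\|_{L^2(\nu)},
\]
where $C$ is a numerical constant.
\end{lemma}

\begin{proof}
Let $r\coloneqq r_{\delta^{-k}}$. By \eqref{e.basic}, the second marginal of $r\,\nu(dz)T(z,dy)$ is at most $\nu$. Disintegration gives a kernel $\widehat T$ with $\widehat T1\leq1$ and
\begin{equation}\label{e.reverse}
\int\psi\,(rT)^nu\,d\nu=\int u\,\widehat T^n\psi\,d\nu\qquad(n\geq0).
\end{equation}
Let $\widehat A_n$ and $\widehat R_t$ be its averages and Abel means. If $j<k$ and $s\coloneqq\delta^{-j}$, then
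\[
\frac{r_s}r=1-\frac{1-\delta^{k-j}}{1+s}\leq e^{-1/(4s)}.
\]
Hence the adjoint of $Q_j$ with respect to $\nu$ satisfies
\[
\widehat Q_j=\frac1{1+s}\sum_{n\geq0}\Big(\frac{r_s}r\Big)^n\widehat T^n\leq\widehat A_s+\sum_{i\geq0}2^{i+1}e^{-2^i/4}\widehat A_{2^{i+1}s}.
\]

Let $\psi\geq0$ be bounded. Let $Z_l$ be the union of the sets $\{H_j\leq\eps\}$ with $\delta^{-j}\leq2^l$, and put $\psi_l\coloneqq\psi\ind_{Z_l}$. The last estimate gives
\[
\max_{j<k}\widehat Q_j(\psi\ind_{\{H_j\leq\eps\}})\lesssim\sup_l\widehat A_{2^l}\psi_l .
\]
Apply the second assertion of Proposition~\ref{p.dom} to $\widehat T$ and the $\psi_l$, with $q=2$. The function $g_l$ vanishes off $Z_l$, and $h_{2^{l+2}}\leq K\eps$ on $Z_l$ by \eqref{e.basic}. Using \eqref{e.reverse} we get
\[
\int\max_{l\leq N}(\widehat A_{2^l}\psi_l)^2d\nu\lesssim\sum_l\int\widehat R_{2^{l+2}}g_l\,d\nu\leq\sum_l\int g_lh_{2^{l+2}}\,d\nu\leq K\eps\int\psi^2d\nu .
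\]
Letting $N\to\infty$, the lemma follows by duality.
\end{proof}

\section{Proof of the main theorem}

We first show that (i) implies (ii), which is the main part of the work. Assume \eqref{e.abel} and (i). For $0<\eta<1$ put
\[
\kappa\coloneqq(1+3\eta)K-1,\qquad\theta\coloneqq\frac{\kappa}{\kappa+1-\eta}\in(0,1).
\]
Since $\theta\to1-1/K$ as $\eta\to0$, we can fix $\eta$ so that
\begin{equation}\label{e.gap}
K_1\theta^{p-1}<1 .
\end{equation}
A small $\eps>0$, depending only on $K$ and $\eta$, will be chosen in Lemma~\ref{l.alloc}. Let $\delta$ be the largest power of $2$ with $(1+\kappa)\delta\leq\eta\eps$. Set
\[
L_k\coloneqq\{H_k\leq\eps\},\qquad J_{j,k}\coloneqq\delta^{k-j}I+(1-\delta^{k-j})Q_k\quad(j\leq k).
\]
Equivalently, $J_{j,k}=(I+\delta^{-j}(I-T))Q_k$. Thus the $J_{j,k}$ are positive operators satisfying
\[
J_{j,k}Q_j=Q_k,\qquad J_{j,k}J_{i,j}=J_{i,k},\qquad\|J_{j,k}\|_{L^1\to L^1}\leq K_1 .
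\]

Fix $N$. Let $\Pi_0\coloneqq1$, $\Pi_{N+1}\coloneqq0$, and $\Pi_k\coloneqq K^{-1}\sup_{l\geq k-1}H_l$ for $1\leq k\leq N$. These functions decrease in $k$, and \eqref{e.basic} gives
\begin{equation}\label{e.Pi}
K^{-1}H_{k-1}\leq\Pi_k\leq H_{k-1}\qquad(1\leq k\leq N).
\end{equation}
The functions $\varphi_l\coloneqq\Pi_{l-1}-\Pi_l$, $1\leq l\leq N+1$, form a partition of unity with $\sum_{l>k}\varphi_l=\Pi_k$.

The following picture motivates the construction. Each $\varphi_l$ is a carrier which evolves until stage $l$ and then releases its load. Off $L_k$, a fraction $a_{k,l}$ of the load released at stage $k$ is handed to carrier $l>k$. No carrier accepts more than $\kappa$ times its own mass. On $L_k$ the load waits for the next stage.

To make this precise, suppose that we have functions $a_{j,l}\geq0$, $j<l\leq N+1$, with
\begin{equation}\label{e.sum}
\sum_{l>j}a_{j,l}=\ind_{X\setminus L_j}.
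\end{equation}
For a bounded $f\geq0$ and a number $\lambda\geq1$ define $u_0\coloneqq0$ and
\begin{equation}\label{e.rec}
u_k\coloneqq Q_k(\varphi_kf)+\sum_{j<k}J_{j,k}(a_{j,k}u_j)+\lambda J_{k-1,k}(\ind_{L_{k-1}}u_{k-1}).
\end{equation}
Here and below, sums over $j$ start at $j=1$. Apply $J_{i,k}$ to the $i$th equation, sum over $i\leq k$ and use \eqref{e.sum}. This gives the conservation law
\begin{equation}\label{e.cons}
u_k+Q_k(\Pi_kf)+\sum_{j<k<l}J_{j,k}(a_{j,l}u_j)=Q_kf+(\lambda-1)\sum_{j<k}J_{j,k}(\ind_{L_j}u_j),
\end{equation}
which involves only the $a_{j,l}$ with $j<k$. We write $G_k$ for the solution of \eqref{e.rec} with $f=1$ and $\lambda=1/\theta$.

\begin{lemma}\label{l.alloc}
If $\eps$ is small enough, there exist $a_{j,l}\geq0$ satisfying \eqref{e.sum} for $1\leq j\leq N$ such that, for $1\leq k\leq N$,
\begin{enumerate}
\item[(a)] $\sum_{j<k}J_{j,k}(a_{j,k}G_j)\leq\kappa Q_k\varphi_k$;
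\item[(b)] $\sum_{l>k}a_{j,l}\lesssim H_{k-1}$ whenever $j\leq k-2$;
\item[(c)] $G_k\lesssim1$ and $Q_k\big((\sum_{j<k}G_j)^2\big)\lesssim1$.
\end{enumerate}
The number $\eps$ and the implicit constants depend only on $K$ and $\eta$.
\end{lemma}

\begin{proof}
Suppose that the $a_{j,l}$ have been chosen for $j<k$. They determine $G_i$ for $i\leq k$, as well as the spare capacities
\[
c_{i,l}\coloneqq\kappa Q_i\varphi_l-\sum_{j<i}J_{j,i}(a_{j,l}G_j),\qquad i\leq k,\quad l\geq i.
\]
Our induction hypothesis is that all these $c_{i,l}$ are nonnegative. It is trivial for $k=1$, and the inequality $c_{k,k}\geq0$ is (a). Until $\eps$ is fixed, implicit constants are independent of $\eps$ and $\delta$.

We first show that little mass has to wait. Let $\beta_j\coloneqq\ind_{L_j}G_j$. By (a), for $j\leq k$,
\begin{equation}\label{e.G}
G_j\leq Q_j\big((1+\kappa)\varphi_j+\theta^{-1}\beta_{j-1}\big)+\theta^{-1}\delta\beta_{j-1}.
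\end{equation}
Since $Q_j1\leq\eps$ on $L_j$ and $\delta\leq\eps$, this gives $\sup\beta_j\leq(1+\kappa)\eps+2\theta^{-1}\eps\sup\beta_{j-1}$. For $\eps\leq\theta/4$ we conclude that $\beta_j\leq2(1+\kappa)\eps$, and then that $G_j\lesssim1$.

Next let $\beta\coloneqq\sum_{j<k}\beta_j$, fix $x$, and let $\|\cdot\|$ be the norm of the space $L^2(\nu)$ in Lemma~\ref{l.reverse}. Thus $\|1\|^2=H_k(x)$. That lemma and \eqref{e.G} yield
\[
\|\beta\|\leq C\sqrt{K\eps}\,\big((1+\kappa)\|1\|+\theta^{-1}\|\beta\|\big)+\theta^{-1}\delta\|\beta\|.
\]
For small $\eps$ it follows that $\|\beta\|\lesssim\sqrt\eps\,\|1\|$. Using \eqref{e.G} again, and Lemma~\ref{l.reverse} with $K$ in place of $\eps$, we get $\|\sum_{j<k}G_j\|\lesssim\|1\|$. This proves (c).

By the Cauchy--Schwarz inequality we also have $Q_k\beta\lesssim\sqrt\eps H_k$. Hence, off $L_k$,
\[
\sum_{j<k}J_{j,k}\beta_j\leq Q_k\beta+4(1+\kappa)\delta\eps\lesssim\sqrt\eps H_k .
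\]
We fix $\eps$, independently of $k$, so small that the left-hand side is at most $\theta\eta H_k$ off $L_k$.

We can now check that there is room for $G_k$. Let $c_k\coloneqq\sum_{l>k}c_{k,l}$. By \eqref{e.cons},
\[
c_k-G_k=(1+\kappa)Q_k\Pi_k-H_k-(\theta^{-1}-1)\sum_{j<k}J_{j,k}\beta_j .
\]
From \eqref{e.res} we have $Q_kH_{k-1}\geq H_k-\delta K$. Together with \eqref{e.Pi} this gives
\[
(1+\kappa)Q_k\Pi_k\geq(1+3\eta)H_k-(1+\kappa)\delta\geq(1+3\eta)H_k-\eta\eps .
\]
Therefore $c_k\geq G_k+\eta\eps$ off $L_k$. For $l>k$ define $a_{k,l}\coloneqq c_{k,l}/c_k$ off $L_k$, and $a_{k,l}\coloneqq0$ on $L_k$. Then \eqref{e.sum} holds for $j=k$, and
\[
c_{k+1,l}=J_{k,k+1}(c_{k,l}-a_{k,l}G_k)\geq0,\qquad l\geq k+1 .
\]
This closes the induction.

Finally, for $j\leq k-2$ we use $c_{j,l}\leq\kappa Q_j\varphi_l$, \eqref{e.Pi} and \eqref{e.basic} to get
\[
\sum_{l>k}a_{j,l}\leq\frac\kappa{\eta\eps}Q_j\Pi_k\leq\frac\kappa{\eta\eps}Q_jH_{k-1}\leq\frac{2\kappa}{\eta\eps}H_{k-1},
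\]
which is (b).
\end{proof}

For the rest of the proof of (ii), constants may depend on $p,K_1,K$. We need an embedding of Carleson type for the functions $G_j$.

\begin{lemma}\label{l.carleson}
For $\rho=(\rho_1,\dots,\rho_N)$ let
\[
\mathcal B\rho\coloneqq\max_{k\leq N}Q_k\Big(H_{k-1}\sum_{j<k}|\rho_j|G_j\Big).
\]
Then $\|\mathcal B\rho\|_p^p\lesssim\sum_j\int|\rho_j|^pG_j\,d\mu$.
\end{lemma}

\begin{proof}
Suppose first that $0\leq\rho_j\leq1$. Put $F\coloneqq\sum_j\rho_jG_j$ and $W_k\coloneqq\sum_{j<k}G_j$. For every $\Lambda>0$,
\[
\sum_{j<k}\rho_jG_j\leq\min(F,W_k)\leq\min(F,\Lambda)+W_k^2/\Lambda .
\]
By Lemma~\ref{l.alloc}(c) we get $\mathcal B\rho\leq\mathcal C(\min(F,\Lambda))+C/\Lambda$. Given $\alpha>0$ take $\Lambda=2C/\alpha$. For every $q>1$, Lemma~\ref{l.core} gives
\[
\mu(\{\mathcal B\rho>\alpha\})\lesssim_q\alpha^{-q}\Lambda^{q-1}\|F\|_1\lesssim_q\alpha^{1-2q}\sum_j\int\rho_jG_j\,d\mu .
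\]
Give $X\times\{1,\dots,N\}$ the measure $G_j\,d\mu$ on the $j$th copy of $X$. We have shown that the sublinear operator $\mathcal B$ is of restricted weak type $(s,s)$ for every $1<s<\infty$. The lemma follows from the restricted weak type form of the Marcinkiewicz theorem \cite[Chapter V]{SW} and monotone convergence.
\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Let $0\leq f\in L^p$ be bounded. Take the $a_{j,l}$ of Lemma~\ref{l.alloc} and let $f_k$ solve \eqref{e.rec} with $\lambda=1$. By induction $f_k\leq(\sup f)G_k$, so $f_k=\rho_kG_k$ with $\rho_k\geq0$ bounded.

Put $b_{j,j+1}\coloneqq a_{j,j+1}+\ind_{L_j}$, and $b_{j,k}\coloneqq a_{j,k}$ for $k>j+1$. Then $\sum_{k>j}b_{j,k}=1$ and
\[
f_k=Q_k(\varphi_kf)+\sum_{j<k}J_{j,k}(b_{j,k}G_j\rho_j).
\]
Since $1+(1-\eta)/\kappa=1/\theta$, the definition of $G_k$ and Lemma~\ref{l.alloc}(a) give
\[
G_k\geq\eta\,Q_k\varphi_k+\theta^{-1}\sum_{j<k}J_{j,k}(b_{j,k}G_j).
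\]
H\"older's inequality, applied pointwise to these two formulas, shows that
\[
\rho_k^pG_k\leq\eta^{1-p}Q_k(\varphi_kf^p)+\theta^{p-1}\sum_{j<k}J_{j,k}(b_{j,k}\,\rho_j^pG_j).
\]
In particular $\Sigma\coloneqq\sum_{k\leq N}\int\rho_k^pG_k\,d\mu$ is finite. Integrating and summing, we obtain
\[
\Sigma\leq\eta^{1-p}K_1\|f\|_p^p+K_1\theta^{p-1}\Sigma .
\]
By \eqref{e.gap} we conclude that $\Sigma\lesssim\|f\|_p^p$. As $G_k\lesssim1$, we also have $\sum_k\|f_k\|_p^p\lesssim\|f\|_p^p$.

Now \eqref{e.cons} with $\lambda=1$, together with \eqref{e.Pi} and Lemma~\ref{l.alloc}(b), gives
\[
Q_kf\lesssim\sum_{j\leq k}\delta^{k-j}f_j+Q_kf_{k-1}+\mathcal Cf+\mathcal B\rho,\qquad1\leq k\leq N.
\]
The $Q_k$ are uniformly bounded on $L^p$ by \eqref{e.abel}. Hence the first two terms, as sequences in $k$, have $\ell^p(L^p)$ norm $\lesssim\|f\|_p$. The last two are estimated by Lemmas~\ref{l.core} and~\ref{l.carleson}. Thus $\|\max_{1\leq k\leq N}Q_kf\|_p\lesssim\|f\|_p$ uniformly in $N$. By \eqref{e.basic} we have $\M f\leq2e\delta^{-1}\sup_{k\geq1}Q_kf$, and monotone convergence finishes the proof.
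\end{proof}

The passage to pointwise convergence follows classical lines. Some care is needed because $T$ need not be power bounded.

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
By \'Emilion's theorem \cite{Em}, the averages of a positive mean bounded operator on $L^p$, $1<p<\infty$, converge strongly. Their limit $P$ is a positive projection onto $\ker(I-T)$ along the closure of $(I-T)L^p$. By (ii) and Banach's principle it suffices to show that $g^*\coloneqq\limsup_nT^ng/n$ vanishes almost everywhere for every $0\leq g\in L^p$.

Since $T^ng/n\leq2\M g\in L^p$, dominated convergence gives $Tg^*\geq g^*$. Hence $u\coloneqq Pg^*\geq g^*$. Let $v\coloneqq P^*(u^{p-1})$. Then $Tu=u$, $T^*v=v$ and $\int g^*v\,d\mu=\int u^p\,d\mu$.

We now use an argument from \cite{CO}. For $\tau>0$ the functions $q_n\coloneqq(T^ng-\tau nu)_+$ satisfy $q_{n+1}+\tau u\ind_{\{q_{n+1}>0\}}\leq Tq_n$. Integrating against $v$ and summing gives
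\[
\tau\sum_{n\geq1}\int_{\{q_n>0\}}uv\,d\mu\leq\int gv\,d\mu<\infty .
\]
So $g^*\leq\tau u$ almost everywhere on $\{uv>0\}$. As $\tau$ is arbitrary and $g^*\leq u$, we get $g^*v=0$. Hence $u=0$ and $g^*=0$.
\end{proof}

If (i) fails then $K_1,K_\infty>1$ and $p\leq p_0$. The next proposition therefore shows that (iii) implies (i). Building operators from a chain of projections is a standard device, used for example for the Schauder multipliers in \cite{Fa}. Here the projections must be positive and must meet both bounds exactly.

\begin{proposition}\label{p.sharp}
Let $K_1,K_\infty>1$. There exist a positive operator $T$ on a finite measure space and $0\leq f\in L^{p_0}$ such that
\[
\|T^n\|_{L^1\to L^1}\leq K_1,\qquad\|T^n\|_{L^\infty\to L^\infty}\leq K_\infty\qquad(n\geq0),
\]
and $\M f=\infty$ on a set of positive measure.
\end{proposition}

\begin{proof}
Let $\vartheta\coloneqq1-1/K_\infty$, so that $K_1\vartheta^{p_0-1}=1$. Given $D\geq1$, choose an integer $b$ so large that $B\coloneqq K_1b/(b+K_1)$ satisfies $B\geq1$ and $(B/K_1)^D\geq\frac12$.

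Let $V$ be the rooted $b$-ary tree of depth $D$ and let $Y$ be its set of leaves. Write $|v|$ for the depth of a vertex $v$ and $v^{(i)}$ for its $i$th ancestor. Put
\[
\mu_0(v)\coloneqq\Big(\frac B{b\vartheta}\Big)^{|v|},\qquad Fg(v)\coloneqq\sum_{i=0}^{|v|}\vartheta^ig(v^{(i)}).
\]
Then $F$ is invertible, $\mu_0(V)\leq K_\infty\mu_0(Y)$, and
\begin{equation}\label{e.leaves}
\mu_0(Y)=(B/\vartheta)^D\geq\tfrac12\vartheta^{-p_0D}.
\end{equation}

List the vertices as $v_1,\dots,v_N$ in depth-first order, each vertex preceding its descendants. Let $I_k\coloneqq\{v_1,\dots,v_k\}$, and let $\partial_k$ be the set of vertices outside $I_k$ whose parent lies in $I_k$. Every vertex of $\partial_k$ is a child of $v_k$ or of an ancestor of $v_k$. So $\partial_k$ contains at most $b$ vertices of each depth.

Define $P_kg$ to be $0$ on $I_k$, $Fg$ on $\partial_k$, and $g$ elsewhere. Then $FP_kg=\ind_{V\setminus I_k}Fg$, and therefore $P_jP_k=P_{\max(j,k)}$. Each $P_k$ is positive and $P_k1\leq(1-\vartheta)^{-1}=K_\infty$. If $v\notin I_k$ then $P_k\ind_{\{v\}}=\ind_{\{v\}}$. If $v\in I_k$ then
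\[
\int P_k\ind_{\{v\}}\,d\mu_0\leq\mu_0(v)\sum_{i\geq1}b\Big(\frac Bb\Big)^i=K_1\mu_0(v).
\]

Let $s_k\coloneqq1-16^{-k}$ and $S\coloneqq\sum_{k=1}^N(s_k-s_{k-1})P_k$. Then
\[
S^n=\sum_{k=1}^N(s_k^n-s_{k-1}^n)P_k\qquad(n\geq1),
\]
so the powers of $S$ satisfy both required bounds. For $n=4\cdot16^{k-1}$, the coefficient of $P_k$ in $\frac1n\sum_{1\leq i<n}S^i$ is at least $\frac34-\frac14$. Since $v_{k+1}\in\partial_k$, every $g\geq0$ satisfies
\begin{equation}\label{e.lower}
\sup_n\frac1n\sum_{1\leq i<n}S^ig\geq\tfrac12Fg\quad\text{on }Y.
\end{equation}

The function $g(v)\coloneqq\vartheta^{|v|}$ has $\int g^{p_0}d\mu_0\leq D+1$, and $Fg=(D+1)\vartheta^D$ on $Y$. By \eqref{e.leaves},
\[
\int_Y(Fg)^{p_0}d\mu_0\geq\tfrac12(D+1)^{p_0-1}\int g^{p_0}d\mu_0 .
\]
Take $D$ large and rescale $g$ and $\mu_0$. For each $m\geq1$ we obtain a system $(V_m,Y_m,\mu_m,S_m,g_m)$ with
\[
\mu_m(Y_m)=2^{1-m},\qquad\|g_m\|_{L^{p_0}(\mu_m)}\leq2^{-m},\qquad Fg_m=4^m\ \text{ on }Y_m .
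\]

Let $X$ be the disjoint union of $[0,1]$ and the $V_m$. Let $\mu$ be Lebesgue measure on $[0,1]$, $\mu_m$ on $V_m\setminus Y_m$, and $\mu_m/2$ on $Y_m$. This is a finite measure. Choose maps $\pi_m:[0,1]\to Y_m$ whose fibres are intervals of equal length. With $c\coloneqq\min(1,K_1-1)$ define
\[
Tu\coloneqq S_mu\ \text{ on }V_m,\qquad Tu\coloneqq c\sum_m2^{-m}(S_mu)\circ\pi_m\ \text{ on }[0,1].
\]
For $n\geq1$ the same formulas hold with $T^n$ and $S_m^n$. Hence $T^n1\leq K_\infty$. The operator $T$ annihilates functions supported in $[0,1]$, and for $v\in V_m$ we have
\[
\int T^n\ind_{\{v\}}\,d\mu=\int_{V_m}(1+c\ind_{Y_m})\,S_m^n\ind_{\{v\}}\,d\mu .
\]
If $v\notin Y_m$, this is at most $\int S_m^n\ind_{\{v\}}\,d\mu_m\leq K_1\mu(v)$. If $v\in Y_m$ then $S_m^n\ind_{\{v\}}\leq\ind_{\{v\}}$, so it is at most $(1+c)\mu(v)\leq K_1\mu(v)$.

Finally $f\coloneqq\sum_mg_m$ belongs to $L^{p_0}$. By \eqref{e.lower} we have $\M f\geq c\,2^{m-1}$ on $[0,1]$ for every $m$.
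\end{proof}

This completes the proof of Theorem~\ref{t.main}. We turn to the two corollaries.

\begin{proof}[Proof of Corollary~\ref{c.weights}]
With respect to the measure $uv\,d\mu$, the operator $g\mapsto v^{-1}T(vg)$ belongs to $\D(K_1,K_\infty)$. Apply Theorem~\ref{t.main} to $g=f/v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.taub}]
Theorem~\ref{t.main} gives $\mathsf C_T(\alpha)\lesssim\alpha^{-p}$ for every $p>p_0$, uniformly in $T$. Conversely, apply \eqref{e.lower} to the indicator of the root, which has measure $1$. By \eqref{e.leaves} we get $\mathsf C_S(\alpha)\geq\frac12\vartheta^{-p_0D}$ whenever $\alpha<\vartheta^D/2$. For small $\alpha$, the largest such $D$ gives $\mathsf C_S(\alpha)\gtrsim\alpha^{-p_0}$.
\end{proof}

\section{Semigroups}\label{s.semi}

Since only Abel means were used, the maximal inequalities pass to continuous time with the same exponent. Let $(T_s)_{s\geq0}$ be a positive $C_0$-semigroup on $L^p$, where $1<p<\infty$, and let $\mathcal A_t\coloneqq\frac1t\int_0^tT_s\,ds$. Suprema below are over rational $t>0$.

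\begin{corollary}
Suppose that the $\mathcal A_t$ are bounded by $K_1$ on $L^1$ and by $K_\infty$ on $L^\infty$. If $p>p_0$ then $\big\|\sup_t\mathcal A_t|f|\big\|_p\lesssim_{p,K_1,K_\infty}\|f\|_p$. If instead we assume only that $T_s1\leq1$ for all $s$, then for all $w\geq0$,
\[
\int\big(\sup_t\mathcal A_t|f|\big)^pw\,d\mu\lesssim_p\int|f|^p\sup_t\mathcal A_t^*w\,d\mu .
\]
\end{corollary}

\begin{proof}
The operator $U_t\coloneqq\frac1t\int_0^\infty e^{-s/t}T_s\,ds$ is an average of the $\mathcal A_s$, and $\mathcal A_t\leq eU_t$. Fix $s>0$ and take $T\coloneqq U_s$. Summing the series for its Abel means gives
\[
R_t=\frac1{1+t}I+\frac t{1+t}U_{(1+t)s}.
\]
Hence $\sup_{t\geq2s}U_t|f|\leq2\M f$. Under the first hypothesis \eqref{e.abel} holds, so the proof of Theorem~\ref{t.main}(ii) applies uniformly in $s$.

Under the second hypothesis we use \eqref{e.FSabel}. Strong continuity and Fatou's lemma show that $w^*\coloneqq\sup_t\mathcal A_t^*w$ dominates $w$ and every $\mathcal A_t^*w$ with real $t>0$. Thus $R_t^*w\leq w^*$. In both cases we conclude by letting $s\to0$.
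\end{proof}

For example, the forward-in-time parabolic maximal operator
\[
f\mapsto\sup_{h>0}\frac1h\int_0^h\big(e^{s\Delta}|f|(\cdot,t+s)\big)(x)\,ds,\qquad(x,t)\in\mathbb R^n\times\mathbb R,
\]
satisfies the Fefferman--Stein inequality for every weight, with the backward operator on the right-hand side and a constant independent of $n$.

\end{document}
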